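\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Geometric series of positive linear operators and a criterion for the strong converse inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We characterize the sequences of positive linear operators which satisfy the strong converse inequality of type A in the uniform norm. Under hypotheses on the moments only, the error at a single index is equivalent to the corresponding $K$-functional if and only if the measures representing the iterates at neighbouring points overlap. The criterion holds on intervals, in a weighted space, on simplices and on compact manifolds. We apply it to operators of Durrmeyer and Kantorovich type, to the symmetrical Meyer-K\"onig and Zeller operators, to Schoenberg splines and to ball means. For the Beta operators it shows that the inequality fails.

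\textit{Key words:} positive linear operators, iterates, geometric series, strong converse inequality, $K$-functional, zero-one law.
\end{abstract}

\section{Introduction. Basic notions}

Let $L$ be a positive linear operator and $I$ the identity. Whenever the geometric series
$$G_L=\sum_{k=0}^\infty L^k$$
converges, it recovers a function $f$ from its error $f-Lf$, up to a fixed point of $L$. Converse theorems of approximation are therefore statements about the smoothness of $G_Lu$.

This series was studied by P\u alt\u anea \cite{Pa} for the Bernstein operators $B_n$, and by Abel, Ivan and P\u alt\u anea \cite{AIP} for a large class of sequences $(L_n)_n$. In \cite{AIP} the normalized series is shown to converge to the inverse of the Voronovskaya operator, and an inverse Voronovskaya theorem is deduced. These are limit relations. A stronger kind of converse theorem asserts that, at each single index, the error dominates the modulus or $K$-functional which bounds it from above. Ditzian and Ivanov \cite{DI} call this a \emph{strong converse inequality of type A}. The prototype is due to Knoop and Zhou \cite{KZ} and to Totik \cite{T1}.

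\medskip\noindent
{\bf Theorem A.} {\it For $f\in C[0,1]$ we have $\|B_nf-f\|\sim\omega_\varphi^2(f,n^{-1/2})$, where $\omega^2_\varphi$ is the Ditzian--Totik modulus with $\varphi(x)=\sqrt{x(1-x)}$.}
\medskip

Other operators and explicit constants are treated, among other places, in \cite{AC}, \cite{DI}, \cite{DR}, \cite{KZ}, \cite{PP}, \cite{Sa}, \cite{T2}. These papers give sufficient conditions, which rest on a special structure of the operators or on estimates for derivatives of their kernels or iterates. In his survey \cite[Section 8]{Di}, Ditzian asks for an easily verified condition on a general sequence of operators which leads to an inequality of type A.

In this paper we give such a condition for positive operators and prove that it is also necessary. In the simplest case the result reads as follows (Corollary \ref{C1}). Suppose that $L_n$ preserves linear functions on $[0,1]$ and has second and fourth moments of the same order as $B_n$. Then
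$$\|L_nf-f\|\sim\omega_\varphi^2(f,n^{-1/2})$$
if and only if the following holds. For points $x,y$ at distance $O(\varphi(x)n^{-1/2}+n^{-1})$, the measures representing $L_n^jf(x)$ and $L_n^kf(y)$ have a common part of mass bounded below, for some bounded $j,k$. No differentiability, symmetry or commutativity of the operators is assumed. The general statement is Theorem \ref{T2}.

Our condition is a local form of Doeblin's condition, and Theorem \ref{T1} is in the spirit of the zero-two laws for Markov operators \cite{De}, \cite{OS}. The use of high iterates in converse inequalities goes back to \cite{KZ}, and the use of the inverse Voronovskaya operator as an approximate inverse of $I-L_n$ to \cite{Pa}, \cite{AIP}. Treating large scales by comparison with a limit equation, and small scales separately, is an idea from homogenization \cite{AL}. We consider only uniform norms and large $n$. Our constants are not explicit, and we do not claim that the moment hypotheses are the weakest possible.

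We use the following notation.
\begin{description}\setlength{\itemsep}{0ex}
\item[$B(X)$, $C_b(X)$:] the bounded Borel functions and the bounded continuous functions on $X$, with the sup norm $\|\cdot\|$;
\item[$\psi$:] the function $\psi(x)=x(1-x)$ on $[0,1]$;
\item[$M_n^k(x)$:] the moment $L_n((\cdot-x)^k)(x)$;
\item[$\mu\wedge\mu'$, $\|\mu\|$:] the minimum of two measures, and the total variation norm;
\item[$\sim$:] a two-sided estimate for all large $n$, with constants independent of $f$ and $n$;
\item[$C$, $c$:] positive constants independent of $f$ and $n$, which may change from line to line.
\end{description}

For probability measures put $\mathcal A(\mu,\mu')=\int\sqrt{d\mu\,d\mu'}$. We shall need two standard consequences of the Cauchy--Schwarz inequality,
\begin{equation}\label{aff}
\|\mu\wedge\mu'\|\ge\tfrac12\mathcal A(\mu,\mu')^2,\qquad \|\mu-\mu'\|^2\le8\bigl(1-\mathcal A(\mu,\mu')\bigr).
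\end{equation}
Considering the cases $x\ge t$ and $x<t$, one also gets
\begin{equation}\label{sqrt}
(\sqrt y-\sqrt x)^2\le\frac{2(y-x)^2}{x+t}+t,\qquad x,y\ge0,\ t>0.
\end{equation}

\noindent
{\bf Theorem B} \cite[Theorems 2.1.1 and 3.1.2]{DT}. {\it For $f\in C[0,1]$ and small $t>0$, the modulus $\omega_\varphi^2(f,t)$ is equivalent, with absolute constants, to}
$$\inf_{g\in C^2[0,1]}\bigl\{\|f-g\|+t^2\|\psi g''\|+t^4\|g''\|\bigr\}.$$

\section{Admissible sequences and their iterates}

Let $X$ be a metrizable space. For each $n$ let $\rho_n$ be a metric inducing its topology, and let $[f]_n\in[0,\infty]$ be the Lipschitz constant of $f$ with respect to $\rho_n$. We consider operators
$$L_nf(x)=\int_Xf\,d\mu_{n,x},\qquad f\in B(X),$$
where the $\mu_{n,x}$ are positive Borel measures of mass at most $1$. We always assume that $L_n$ maps $C_b(X)$ into itself. The measure representing $L_n^kf(x)$ is denoted by $\mu^k_{n,x}$.

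Let $A_n:D_n\to C_b(X)$ be a linear operator on a linear subspace $D_n\subset C_b(X)$. Define
$$K_n(f)=\inf_{g\in D_n}\{\|f-g\|+\|A_ng\|\},\qquad f\in B(X).$$
This is a seminorm, and $K_n(f)\le\|f\|$.

\begin{definition}\label{D1}
The sequence $(L_n)_n$ is \emph{admissible} if $\|1-L_n1\|\to0$ and there are a constant $\kappa\ge1$ and Borel functions $c_n:X\to[1/\kappa,\kappa]$ with the following properties. For all large $n$:
\begin{itemize}
\item[$(a)$] $\int\rho_n(x,y)\,d\mu_{n,x}(y)\le\kappa$ for $x\in X$;
\item[$(b)$] for each $\lambda>0$ and each bounded Lipschitz function $v$ there is $g\in D_n$ with $\lambda g-A_ng=v$ and $\lambda\|g\|\le\|v\|$;
\item[$(c)$] $\|L_ng-g\|\le\kappa\|A_ng\|$ for $g\in D_n$.
\end{itemize}
Moreover, for each $\eps>0$ there is $\kappa_\eps$ such that, for $n\ge n(\eps)$ and $g\in D_n$:
\begin{itemize}
\item[$(d)$] $[g]_n\le\eps\|g\|+\kappa_\eps\|A_ng\|$;
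\item[$(e)$] $\|L_ng-g-c_nA_ng\|\le\eps\|A_ng\|+\kappa_\eps[A_ng]_n$.
\end{itemize}
\end{definition}

Conditions $(b)$ and $(d)$ do not involve $L_n$. Conditions $(c)$ and $(e)$ are inequalities of Jackson and Voronovskaya type. In Sections 4 and 5 we derive admissibility from hypotheses on moments.

\begin{definition}\label{D2}
The sequence $(L_n)_n$ has the \emph{overlap property} if for each $R>0$ there are $N\in\mathbb N$ and $\eta>0$ such that, for all large $n$,
$$\rho_n(x,y)\le R\quad\Longrightarrow\quad\max_{0\le j,k\le N}\|\mu^j_{n,x}\wedge\mu^k_{n,y}\|\ge\eta.$$
\end{definition}

From now on $(L_n)_n$ is admissible. We remove the factor $c_n$ by setting
$$P_n=I+\frac1{\kappa c_n}(L_n-I).$$
This is a positive contraction of $B(X)$, and
\begin{equation}\label{PL}
\kappa^{-2}|L_nf-f|\le|P_nf-f|\le|L_nf-f|.
\end{equation}
For $\lambda>0$ consider the damped geometric series
$$G_{n,\lambda}=\sum_{k=0}^\infty(1+\lambda)^{-k-1}P_n^k=\bigl((1+\lambda)I-P_n\bigr)^{-1}.$$
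The operator $\lambda G_{n,\lambda}$ is again a positive contraction.

\begin{lemma}\label{L1}
There is $\ell>0$ such that the following holds for all large $n$. If $0<\lambda\le\ell$, $\|v\|\le1$ and $[v]_n\le\ell$, then there is $g\in D_n$ with
$$\lambda\|g\|\le1,\qquad\|A_ng\|\le2\kappa,\qquad\|(1+\lambda)g-P_ng-v\|\le\tfrac18.$$
\end{lemma}

\noindent{\bf Proof.} By $(b)$ there is $g$ with $A_ng=\kappa(\lambda g-v)$ and $\lambda\|g\|\le1$. Then $\|A_ng\|\le2\kappa$. By $(d)$, for each $\eps'>0$ and $n\ge n(\eps')$,
\begin{equation}\label{lip}
[\lambda g]_n\le\eps'+2\kappa\kappa_{\eps'}\lambda.
\end{equation}
We have $(1+\lambda)g-P_ng-v=-(\kappa c_n)^{-1}(L_ng-g-c_nA_ng)$. By $(e)$ and (\ref{lip}), the norm of this function is at most
$$2\kappa\eps+\kappa\kappa_\eps(\eps'+2\kappa\kappa_{\eps'}\ell+\ell).$$
It remains to choose $\eps$, then $\eps'$, then $\ell$ small enough. \hfill$\Box$

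\medskip
We now measure how fast an almost invariant function can vary. Let $\Omega_n(R,\eps)$ be the supremum of $h(x)-h(y)$ over all $h\in B(X)$ and $x,y\in X$ such that
$$0\le h\le1,\qquad\|L_nh-h\|\le\eps,\qquad\rho_n(x,y)\le R.$$
Put $\Omega(R)=\lim_{\eps\to0}\limsup_{n\to\infty}\Omega_n(R,\eps)$. The overlap property clearly gives $\Omega(R)<1$. The following zero-one law gives much more.

\begin{theorem}\label{T1}
If an admissible sequence has the overlap property, then $\Omega(R)=0$ for all $R>0$.
\end{theorem}

\noindent{\bf Proof.} We first bound $\Omega(R)$ away from $1$ independently of $R$, and then improve the bound by localization.

{\bf Step 1.} Apply Definition \ref{D2} with the radius $1/\ell$, and denote the resulting constants by $N$ and $3\eta\le1$. We show that $\Omega(R)\le1-\eta/2$ for every $R$.

Let $0\le h\le1$ and $\|L_nh-h\|\le\eps$, where $2N\eps<\eta$ and $n$ is large. Then $\|L_n^jh-h\|\le N\eps$ for $j\le N$. If $\rho_n(x,y)\le1/\ell$, we have for suitable $j,k\le N$
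$$h(x)-h(y)\le2N\eps+L_n^jh(x)-L_n^kh(y)\le2N\eps+1-3\eta<1-2\eta.$$
Thus the sets $E_-=\{h\le\eta\}$ and $E_+=\{h\ge1-\eta\}$ are at distance at least $1/\ell$. Define $v(x)=\min\{1,\ell\rho_n(x,E_-)\}$, with $v=1$ if $E_-$ is empty. Then $[v]_n\le\ell$, $v=0$ on $E_-$ and $v=1$ on $E_+$. Consequently
\begin{equation}\label{sand}
\eta v\le h\le1-\eta+\eta v.
\end{equation}

Let $g$ be given by Lemma \ref{L1}. By (\ref{lip}) we can fix $\lambda\le\ell$, depending on $R$ but not on $h,\eps,n$, so that $R[\lambda g]_n\le\frac14$ for large $n$. Put $H=\lambda G_{n,\lambda}$. Lemma \ref{L1} gives $\|Hv-\lambda g\|\le\frac18$. Hence
$$Hv(x)-Hv(y)\le\tfrac12\qquad\text{if }\rho_n(x,y)\le R.$$
Also $Hh-h=G_{n,\lambda}(P_nh-h)$, so $\|Hh-h\|\le\eps/\lambda$. Applying $H$ to (\ref{sand}) we obtain, for $\rho_n(x,y)\le R$,
$$h(x)-h(y)\le\frac{2\eps}\lambda+1-\eta+\eta\bigl(Hv(x)-Hv(y)\bigr)\le\frac{2\eps}\lambda+1-\frac\eta2.$$
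Letting $n\to\infty$ and then $\eps\to0$ proves the claim.

{\bf Step 2.} Put $\gamma=1-\eta/4$ and let $T>R$. By Step 1 there is $\eps\le1/T$ such that $\Omega_n(4T,\eps)\le\gamma$ for large $n$. Let $0\le h\le1$, $\|L_nh-h\|\le\eps$ and $\rho_n(x_0,y_0)\le R$. Let $m$ be the infimum of $h$ on the ball $\{\rho_n(x_0,\cdot)\le2T\}$, and define
$$\chi=\min\{1,(2-\rho_n(x_0,\cdot)/T)_+\},\qquad h_1=\chi\cdot(h-m)/\gamma.$$
Then $0\le h_1\le1$, $[\chi]_n\le1/T$ and $h(x_0)-h(y_0)=\gamma(h_1(x_0)-h_1(y_0))$. Moreover,
\begin{align*}
\gamma(L_nh_1-h_1)(x)={}&\chi(x)\,(L_n-I)(h-m)(x)\\
&+\int(\chi(y)-\chi(x))(h(y)-m)\,d\mu_{n,x}(y).
\end{align*}
By $(a)$, the right side is at most $\eps+\|1-L_n1\|+\kappa/T$ in absolute value. So $\|L_nh_1-h_1\|\le6\kappa/T$ for large $n$, and therefore
$$\Omega_n(R,\eps)\le\gamma\,\Omega_n(R,6\kappa/T).$$
Letting $n\to\infty$ and then $T\to\infty$, we get $\Omega(R)\le\gamma\,\Omega(R)$. Since $\gamma<1$, it follows that $\Omega(R)=0$. \hfill$\Box$

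\section{Geometric series and the strong converse inequality}

For large $n$, condition $(c)$ gives the direct estimate
\begin{equation}\label{direct}
\|L_nf-f\|\le2\kappa K_n(f).
\end{equation}
Our main result says exactly when it can be reversed.

\begin{theorem}\label{T2}
For an admissible sequence $(L_n)_n$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $(L_n)_n$ has the overlap property;
\item[$(ii)$] there are $C,\lambda_0>0$ such that $K_n(G_{n,\lambda}u)\le C\|u\|$ for all large $n$, all $\lambda\in(0,\lambda_0]$ and all $u\in B(X)$;
\item[$(iii)$] $\|L_nf-f\|\sim K_n(f)$ for $f\in C_b(X)$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} $(i)\Rightarrow(ii)$. By Theorem \ref{T1} we can fix $N$ such that $\Omega_n(2/\ell,2\kappa^2/N)\le\frac1{16}$ for large $n$. Put $\lambda_0=\min\{\ell,1/(4N)\}$, and let $\lambda\le\lambda_0$ and $\|u\|\le1$. Define
$$h=\frac1N\sum_{k=0}^{N-1}P_n^ku,\qquad p=\frac1N\sum_{k=0}^{N-1}\sum_{0\le j<k}P_n^ju.$$
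Then
$$u=h+p-P_np,\qquad\|h\|\le1,\qquad\|p\|\le N,\qquad\|P_nh-h\|\le2/N.$$
By (\ref{PL}), for large $n$ the function $(1+h)/2$ is among those in the definition of $\Omega_n(2/\ell,2\kappa^2/N)$. Hence $|h(x)-h(y)|\le\frac18$ whenever $\rho_n(x,y)\le2/\ell$. It follows that the function
$$v(x)=\inf_{y\in X}\{h(y)+\ell\rho_n(x,y)\}$$
satisfies $\|v\|\le1$, $[v]_n\le\ell$ and $\|v-h\|\le\frac18$. With $g$ from Lemma \ref{L1} we have
$$\bigl((1+\lambda)I-P_n\bigr)(p+g)=u+r,$$
where
$$r=\lambda p+(v-h)+\bigl((1+\lambda)g-P_ng-v\bigr),\qquad\|r\|\le\tfrac14+\tfrac18+\tfrac18=\tfrac12.$$
Thus $G_{n,\lambda}u=p+g-G_{n,\lambda}r$, and $K_n(p+g)\le\|p\|+\|A_ng\|\le N+2\kappa$.

Let $s=\sup_{\|u\|\le1}K_n(G_{n,\lambda}u)$. This number is finite, being at most $1/\lambda$. We have just shown that $s\le N+2\kappa+s/2$. Hence $s\le2N+4\kappa$.

$(ii)\Rightarrow(iii)$. Since $f=G_{n,\lambda}(\lambda f+f-P_nf)$, we have
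$$K_n(f)\le C(\lambda\|f\|+\|L_nf-f\|).$$
Let $\lambda\to0$ and use (\ref{direct}).

$(iii)\Rightarrow(i)$. Fix $R$ and suppose that $K_n(f)\le C\|L_nf-f\|$ for large $n$. Let $N\ge2C$, let $f\in C_b(X)$ with $0\le f\le1$, and put $h=N^{-1}\sum_{k<N}L_n^kf$. Then $\|L_nh-h\|\le1/N$. So there is $g\in D_n$ with $\|h-g\|+\|A_ng\|\le2C/N$, and in particular $\|g\|\le2$. By $(d)$, for $\rho_n(x,y)\le R$,
$$h(x)-h(y)\le\frac{4C}N+R\Bigl(2\eps+\frac{2C\kappa_\eps}N\Bigr).$$
Choose $\eps=1/(16R)$ and then $N$ so large that the right side is at most $\frac14$.

Put $\bar\mu_x=N^{-1}\sum_{k<N}\mu^k_{n,x}$. Taking the supremum over $f$ gives $\|(\bar\mu_x-\bar\mu_y)_+\|\le\frac14$. For large $n$ we have $\|\bar\mu_x\|\ge\frac34$, and so $\|\bar\mu_x\wedge\bar\mu_y\|\ge\frac12$. Finally,
$$\bar\mu_x\wedge\bar\mu_y\le\frac1N\sum_{j,k<N}\mu^j_{n,x}\wedge\mu^k_{n,y},$$
so one of the measures $\mu^j_{n,x}\wedge\mu^k_{n,y}$ has mass at least $1/(2N)$. \hfill$\Box$

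\begin{remark}{\rm
The overlap property was used only for the radius $1/\ell$, which depends only on the constants in Definition \ref{D1}. The proof also shows that $(iii)$ extends to all $f\in B(X)$.}
\end{remark}

\section{Operators on an interval}

Let $J$ be an interval, bounded or not. Let $\delta_n:J\to(0,\infty)$ be functions with $|\delta_n(x)-\delta_n(y)|\le|x-y|$ which satisfy the following condition.
\begin{itemize}
\item[(S)] For each $T>0$ and all large $n$, every $x\in J$ is an endpoint of a subinterval of $J$ of length $T\delta_n(x)$ on which $\delta_n\ge\delta_n(x)/2$.
\end{itemize}
This holds if $J$ is bounded, $\delta_n$ is concave and $\|\delta_n\|\to0$. It also holds if $J$ is unbounded above and $\delta_n$ is nondecreasing. Put
$$\rho_n(x,y)=\Bigl|\int_x^y\frac{du}{\delta_n(u)}\Bigr|,\qquad\Phi_n(x,y)=\int_x^y\frac{y-u}{\delta_n(u)^2}\,du\ge0.$$

\begin{theorem}\label{T3}
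Let $\mu_{n,x}$ be probability measures on $J$ with mean $x$. Suppose that there are $a,R_1>0$ such that
\begin{equation}\label{nondeg}
\int|y-x|\,d\mu_{n,x}(y)\ge a\,\delta_n(x),
\end{equation}
except possibly when $\rho_n(x,p)\le R_1$ for an endpoint $p$ belonging to $J$. Suppose also that the Lindeberg-type condition
\begin{equation}\label{lind}
\lim_{R\to\infty}\limsup_{n\to\infty}\tau_n(R)=0,\qquad\tau_n(R)=\sup_{x\in J}\int_{\rho_n(x,y)>R}\Phi_n(x,y)\,d\mu_{n,x}(y),
\end{equation}
is satisfied. Then
$$\|L_nf-f\|\sim\inf_{g\in C^2(J)}\{\|f-g\|+\|\delta_n^2g''\|\},\qquad f\in C_b(J),$$
if and only if $(L_n)_n$ has the overlap property.
\end{theorem}

\noindent{\bf Proof.} Let $A_ng=\delta_n^2g''$. Its domain $D_n$ consists of the bounded $g\in C^2(J)$ such that $A_ng$ is bounded and vanishes at the endpoints belonging to $J$. Cutting off $g''$ in an arbitrarily small neighbourhood of such an endpoint changes $g$ arbitrarily little. Hence the infimum in the theorem equals $K_n(f)$, and it suffices to check Definition \ref{D1}.

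The function $\log\delta_n$ is $1$-Lipschitz with respect to $\rho_n$. Therefore
\begin{equation}\label{geom}
1-e^{-\rho_n(u,y)}\le\frac{|y-u|}{\delta_n(u)}\le e^{\rho_n(u,y)}-1,
\end{equation}
and integration gives $\rho_n-1\le\Phi_n\le e^{\rho_n}$. By (\ref{lind}), the functions
$$m_n(x)=\int\Phi_n(x,y)\,d\mu_{n,x}(y)$$
are uniformly bounded for large $n$, and $(a)$ follows.

Since $\delta_n(u)\le\delta_n(x)+|u-x|$, we have $\Phi_n(x,y)\ge z-\log(1+z)$, where $z=|y-x|/\delta_n(x)$. By Jensen's inequality, $m_n(x)\ge a_1:=a-\log(1+a)$ wherever (\ref{nondeg}) holds. Put $c_n=\max\{m_n,a_1\}$.

For $g\in D_n$ and $w=A_ng$, Taylor's formula gives
$$L_ng(x)-g(x)=\int\Bigl(\int_x^y\frac{y-u}{\delta_n(u)^2}\,w(u)\,du\Bigr)d\mu_{n,x}(y).$$
This proves $(c)$. It also shows that, for every $R$,
$$|L_ng-g-m_nw|\le R\,m_n[w]_n+2\tau_n(R)\|w\|.$$
If $c_n(x)\ne m_n(x)$, then $x$ is within $\rho_n$-distance $R_1$ of a zero of $w$. So $|(c_n-m_n)w|\le a_1R_1[w]_n$, and $(e)$ follows.

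Taylor's formula on the interval given by (S) yields
$$\delta_n(x)|g'(x)|\le\frac2T\|g\|+2T\|A_ng\|.$$
Since $[g]_n=\|\delta_ng'\|$, this is $(d)$.

To prove $(b)$, solve $\lambda g-\delta_n^2g''=v$ on a compact subinterval, with $g=v/\lambda$ at its ends. Then $g''$ vanishes at the ends, and $\lambda\|g\|\le\|v\|$ by the maximum principle. Let the subintervals exhaust $J$, each containing the endpoints which belong to $J$. The equation bounds the second derivatives locally, so a subsequence of the solutions converges locally in $C^2$ to the required function. \hfill$\Box$

\medskip
In the rest of this section $0<\nu_n\to0$ and
$$\delta_n=\sqrt{\nu_n\psi+\nu_n^2}\quad\text{on }[0,1].$$
These functions are concave and $\frac12$-Lipschitz. The concavity of $\delta_n^2$ gives $\delta_n(x+s(y-x))^2\ge(1-s)\delta_n(x)^2$ for $0\le s\le1$. Hence
\begin{equation}\label{z}
\rho_n(x,y)\le2z,\qquad\Phi_n(x,y)\le z^2,\qquad\text{where }z=|y-x|/\delta_n(x).
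\end{equation}
By (\ref{geom}) and (\ref{z}), the condition $\rho_n(x,y)\le R$ in Definition \ref{D2} may be replaced by $|x-y|\le R\delta_n(x)$.

\begin{corollary}\label{C1}
Let $L_n:C[0,1]\to C[0,1]$ be positive linear operators which preserve linear functions. Suppose that, for some $a,b>0$,
$$M_n^2\ge a\nu_n\psi,\qquad M_n^4\le b\,(\nu_n\psi+\nu_n^2)^2.$$
Then $\|L_nf-f\|\sim\omega_\varphi^2(f,\sqrt{\nu_n})$ for $f\in C[0,1]$ if and only if $(L_n)_n$ has the overlap property.
\end{corollary}

\noindent{\bf Proof.} From (\ref{z}) we get $\tau_n(R)\le4b/R^2$. If $\psi(x)<\nu_n$, then $x$ is within $\rho_n$-distance $2$ of an endpoint. Otherwise $M_n^2(x)\ge a\delta_n(x)^2/2$, and H\"older's inequality gives
$$\int|y-x|\,d\mu_{n,x}(y)\ge M_n^2(x)^{3/2}M_n^4(x)^{-1/2}\ge c\,\delta_n(x).$$
Now apply Theorem \ref{T3} and Theorem B. \hfill$\Box$

\medskip
We turn to the setting of \cite{AIP}. Let $C_\psi[0,1]=\psi\,C_b(0,1)$, with the norm $\|f\|_\psi=\|f/\psi\|$. For $w\in C_b(0,1)$ let $F(w)$ be the solution of $g''=-w$, $g(0)=g(1)=0$. Note that $\|F(w)\|_\psi\le\|w\|/2$.

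\begin{theorem}\label{T4}
Let $L_n:C[0,1]\to C[0,1]$ be positive linear operators which preserve linear functions. Suppose that
$$M_n^2=\alpha_n\psi,\qquad b^{-1}\nu_n\le\alpha_n\le b\nu_n,\qquad M_n^4\le b\,\delta_n^2M_n^2.$$
The following are equivalent:
\begin{itemize}
\item[$(i)$] the operators given by the measures $d\tilde\mu_{n,x}(y)=\psi(y)\,d\mu_{n,x}(y)/\psi(x)$ on $(0,1)$ have the overlap property;
\item[$(ii)$] $\|L_nf-f\|_\psi\sim\inf_{w\in C_b(0,1)}\{\|f-F(w)\|_\psi+\nu_n\|w\|\}$ for $f\in C_\psi[0,1]$;
\item[$(iii)$] for all large $n$ and all $u\in C_\psi[0,1]$ one can write
$$G_{L_n}u=p+\nu_n^{-1}F(w)\qquad\text{with}\qquad\|p\|_\psi+\|w\|\le C\|u\|_\psi.$$
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} On $X=(0,1)$ put $\tilde L_nq=L_n(\psi q)/\psi$, so that $\tilde L_n1=1-\alpha_n$. Let $D_n$ consist of the functions $q=g/\psi$ with $g=F(w)$, and let $A_nq=\nu_ng''$. We show that $(\tilde L_n)_n$ is admissible with $c_n=\alpha_n/(2\nu_n)$.

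By (\ref{z}) and the inequality $\psi(y)\le\psi(x)+|y-x|$,
$$\int\rho_n(x,y)\,d\tilde\mu_{n,x}(y)\le\frac{2\sqrt{M_n^2(x)}}{\delta_n(x)}+\frac{2M_n^2(x)}{\delta_n(x)\psi(x)}\le2\sqrt b+2b.$$
This is $(a)$. Taylor's formula for $g$ gives $(c)$, and together with (\ref{z}) it gives $(e)$:
$$|\tilde L_nq-q-c_nA_nq|(x)\le\frac{[A_nq]_n}{\nu_n\psi(x)\delta_n(x)}\int|y-x|^3d\mu_{n,x}(y)\le b^{3/2}[A_nq]_n.$$

For $(b)$, solve $\lambda g-\nu_n\psi g''=\psi v$ on $[\eps,1-\eps]$ with zero boundary values. The maximum principle gives $\lambda|g|\le\|v\|\psi$. As $\eps\to0$, a subsequence converges to a solution on $(0,1)$ with the same bound. Its second derivative is bounded, so $g/\psi\in D_n$.

For $(d)$, note that $(\psi^2q')'=\psi(g''+2q)$ and that $\psi^2q'$ vanishes at $0$ and $1$. Integrating from the nearer endpoint we get $\|q'\|\le4\|g''\|$. Since $\psi q''=g''+2q-2\psi'q'$, also $\|\psi q''\|\le10\|g''\|$. If $\psi(x)<\nu_n$, then $\delta_n(x)|q'(x)|\le8\|A_nq\|$. Otherwise use Taylor's formula on the interval of length $T\delta_n(x)$ which starts at $x$ and points to the farther endpoint. For large $n$ we have $\psi\ge\psi(x)/2$ there, and so
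$$\delta_n(x)|q'(x)|\le\frac2T\|q\|+20T\|A_nq\|.$$

Theorem \ref{T2} now shows that $(i)\Leftrightarrow(ii)$. The upper estimate of the error in $(ii)$ always holds, by (\ref{direct}). The lower estimate is a restatement of $(iii)$, since $G_{L_n}$ is the inverse of $I-L_n$ on $C_\psi[0,1]$ \cite[Theorem 3]{AIP}. \hfill$\Box$

\section{Operators in several variables}

Let $(X,\rho)$ be a compact metric space. Let $(T_t)_{t\ge0}$ be a strongly continuous semigroup of positive operators on $C(X)$ with $T_t1=1$. Let $A$ be its generator, with domain $D$, and assume that $T_t(C(X))\subset D$ for $t>0$. Given $0<\nu_n\to0$, we take
$$\rho_n=\rho/\sqrt{\nu_n},\qquad A_n=\nu_nA,\qquad D_n=D.$$
Throughout this section $L_n1=1$, and $c_n$ are Borel functions with values in a fixed compact subset of $(0,\infty)$. Put $V_n=L_n-I-c_nA_n$.

\begin{lemma}\label{L2}
Suppose that, for $f\in C(X)$ and $x,y\in X$,
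\begin{align}
&|T_tf(x)-T_tf(y)|\le Ct^{-1/2}\rho(x,y)\|f\|,&&0<t\le1,\label{h1}\\
&T_t(\rho(x,\cdot))(x)\le C\sqrt t,\quad L_n(\rho(x,\cdot))(x)\le C\sqrt{\nu_n},&&0<t\le1,\label{h2}\\
&\|V_nT_tf\|\le C(\nu_n/t)^{3/2}\|f\|,&&t\ge\nu_n.\label{h3}
\end{align}
Then $(L_n)_n$ is admissible.
\end{lemma}

\noindent{\bf Proof.} Condition $(a)$ is part of (\ref{h2}), and $(b)$ holds for the generator of any contraction semigroup. Let $g\in D$, $w=A_ng$, $N\ge1$ and $s=N\nu_n\le1$. Then
\begin{equation}\label{split}
g=T_sg-\nu_n^{-1}\int_0^sT_tw\,dt.
\end{equation}
By (\ref{h1}), $[g]_n\le CN^{-1/2}\|g\|+2CN^{1/2}\|w\|$. This gives $(d)$.

By (\ref{h3}), $V_nT_tg\to0$ as $t\to\infty$. Hence
$$\|V_nT_sg\|=\Bigl\|\nu_n^{-1}\int_s^\infty V_nT_tw\,dt\Bigr\|\le2CN^{-1/2}\|w\|.$$
From (\ref{split}) we also have
$$V_n(g-T_sg)=-\nu_n^{-1}\int_0^s(L_n-I)T_tw\,dt+c_n(T_sw-w).$$
Taking $N=1$ gives $\|V_ng\|\le C\|w\|$, and so $(c)$ holds. By (\ref{h2}), $\|L_nw-w\|\le C[w]_n$, and $\|T_tw-w\|\le C\sqrt N\,[w]_n$ for $t\le s$. Therefore
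$$\|V_ng\|\le CN^{-1/2}\|w\|+CN^{3/2}[w]_n,$$
which gives $(e)$. \hfill$\Box$

\medskip
First let $X$ be a compact connected Riemannian manifold without boundary, with distance $\rho$ and Laplace--Beltrami operator $\Delta$. For $x,y\in X$ let $\xi=\xi_x(y)$ be a measurably chosen shortest vector with $\exp_x\xi=y$. Its components $\xi_i$ are taken in an orthonormal basis.

\begin{theorem}\label{T5}
Suppose that, uniformly in $x$,
\begin{gather*}
\int\xi_i\,d\mu_{n,x}=O(\nu_n^{3/2}),\qquad\int|\xi|^3d\mu_{n,x}=O(\nu_n^{3/2}),\\
\int\xi_i\xi_j\,d\mu_{n,x}=2c_n(x)\nu_n\delta_{ij}+O(\nu_n^{3/2}).
\end{gather*}
Then $\|L_nf-f\|\sim\inf_{g\in C^\infty(X)}\{\|f-g\|+\nu_n\|\Delta g\|\}$ for $f\in C(X)$ if and only if $(L_n)_n$ has the overlap property.
\end{theorem}

\noindent{\bf Proof.} Take $T_t=e^{t\Delta}$; the space $C^\infty(X)$ is a core for its generator. The small-time expansion of the heat kernel \cite[Chapter 2]{BGV} and the spectral gap give the standard estimates
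$$T_t(\rho(x,\cdot))(x)\le C\sqrt t,\qquad\|\nabla^jT_tf\|\le Ct^{-j/2}e^{-ct}\|f\|,\quad j=1,2,3.$$
Together with the third moment bound they imply (\ref{h1}) and (\ref{h2}). Taylor's formula along geodesics gives $\|V_ng\|\le C\nu_n^{3/2}\sum_{j=1}^3\|\nabla^jg\|$, and (\ref{h3}) follows. Apply Lemma \ref{L2} and Theorem \ref{T2}. \hfill$\Box$

\medskip
Next let $X$ be the simplex $S=\{(x_0,\dots,x_d):x_i\ge0,\ \sum x_i=1\}$, with the metric
$$\rho(x,y)^2=\sum_{i=0}^d(\sqrt{x_i}-\sqrt{y_i})^2.$$
For $k\in\mathbb N_0^{d+1}$ with $|k|=m$ put $p_{m,k}(x)=m!\,x^k/k!$. Let $\pi_m(x)=(p_{m,k}(x))_k$ be the multinomial distribution. Then
\begin{equation}\label{mult}
\mathcal A(\pi_m(x),\pi_m(y))=\bigl(1-\tfrac12\rho(x,y)^2\bigr)^m.
\end{equation}
Fix $\beta\in[0,\infty)^{d+1}$ and write $|\beta|=\sum\beta_i$. In the coordinates $x_1,\dots,x_d$ define
$$A^\beta=\frac12\sum_{i,j=1}^dx_i(\delta_{ij}-x_j)\partial_i\partial_j+\frac12\sum_{i=1}^d(\beta_i-|\beta|x_i)\partial_i.$$
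The closure of $A^\beta$, defined on $C^2(S)$, generates the Wright--Fisher semigroup $(T_t)$. We use the following formula of Ethier and Griffiths.

\medskip\noindent
{\bf Theorem C} \cite[Theorem 1.1]{EG}. {\it For $t>0$,
$$T_tf=\sum_{m=0}^\infty d_m(t)\sum_{|k|=m}p_{m,k}\int_Sf\,d\mathcal D_{\beta+k}.$$
Here $\mathcal D_{\beta+k}$ is the Dirichlet distribution, carried by a face if some parameters vanish. The number $d_m(t)$ is the probability that the pure death process which starts at infinity and has rates $r_j=j(j-1+|\beta|)/2$ is in state $m$ at time $t$.}

\begin{theorem}\label{T6}
Suppose that, uniformly in $x\in S$ and for $0\le i,j\le d$,
\begin{align*}
\int(y_i-x_i)\,d\mu_{n,x}(y)&=\tfrac12\nu_n(\beta_i-|\beta|x_i)+O(\nu_n^2),\\
\int(y_i-x_i)(y_j-x_j)\,d\mu_{n,x}(y)&=\nu_nx_i(\delta_{ij}-x_j)+O(\nu_n^2),\\
\int(y_i-x_i)^6\,d\mu_{n,x}(y)&\le C\nu_n^3(x_i+\nu_n)^3.
\end{align*}
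If $\beta=0$, suppose also that $L_n$ preserves linear functions. Then
$$\|L_nf-f\|\sim\inf_{g\in C^2(S)}\{\|f-g\|+\nu_n\|A^\beta g\|\},\qquad f\in C(S),$$
if and only if $(L_n)_n$ has the overlap property.
\end{theorem}

\noindent{\bf Proof.} We check the hypotheses of Lemma \ref{L2} with $c_n=1$. Let $m_0=1$ if $\beta=0$, and $m_0=0$ otherwise.

{\bf Step 1.} For $m\ge m_0$, the time at which the death process reaches $m$ is a sum of independent exponential variables with rates $r_j$, $j>m$. The exponential Chebyshev inequality with parameter $r_{m+1}/2$ gives
$$\sum_{j>m}d_j(t)\le\exp\Bigl(r_{m+1}\sum_{j>m}\frac1{r_j}-\frac{r_{m+1}t}2\Bigr)\le e^{C(m+1)-c(m+1)^2t}.$$
Consequently, for every $p>0$,
\begin{equation}\label{death}
\sum_{m>m_0}m^pd_m(t)\le C_pt^{-p},\qquad t>0.
\end{equation}
In particular, the series in Theorem C converges in $C^2(S)$. By (\ref{aff}) and (\ref{mult}), $\|\pi_m(x)-\pi_m(y)\|\le2\sqrt m\,\rho(x,y)$. With (\ref{death}) this proves (\ref{h1}).

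As functions of $y$, we have $A^\beta y_i\le C$ and $A^\beta(y_i-x_i)^2\le C(x_i+y_i)$. Integration in time gives $T_t((y_i-x_i)^2)(x)\le Ct(x_i+t)$. By (\ref{sqrt}) we obtain the first part of (\ref{h2}). The sixth moment condition and (\ref{sqrt}) give
\begin{equation}\label{six}
\int\rho(x,y)^6d\mu_{n,x}(y)\le C\nu_n^3,
\end{equation}
which implies the second part.

{\bf Step 2.} Let $g=\sum_{|k|=m}a_kp_{m,k}$ with $|a_k|\le1$. We prove an inequality of Bernstein type (compare \cite{DZ}). For $z\in S$, a vector $e$ with $\sum e_i=0$, and $r=1,2,3$,
\begin{equation}\label{bern}
|\partial_e^rg(z)|\le C\Bigl(\sum_{i=0}^d|e_i|\min\{m,\sqrt{m/z_i}\}\Bigr)^r.
\end{equation}
We may assume that $m\ge r$. Let $\sigma_i$ be the unit mass at the $i$-th coordinate vector of $\mathbb Z^{d+1}$, and let $z_j$ be the largest coordinate of $z$. Put $\sigma=\sum_ie_i(\sigma_i-\sigma_j)$. Since $\pi_m$ is the $m$-th convolution power of $\sum z_i\sigma_i$,
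$$\partial_e^r\pi_m=m(m-1)\cdots(m-r+1)\,\sigma^{*r}*\pi_{m-r}.$$
If $z_i>0$, the measure $(\sigma_i-\sigma_j)*\pi_{l-1}$ has mass $l^{-1}(k_i/z_i-k_j/z_j)p_{l,k}(z)$ at $k$. By the Cauchy--Schwarz inequality its norm is at most $\sqrt{2/(lz_i)}$. In all cases its norm is at most $2$. For $l=\lfloor m/r\rfloor$, the measure $\pi_{m-r}$ has $\pi_{l-1}^{*r}$ as a convolution factor. Hence $\|\partial_e^r\pi_m\|\le m^r\|\sigma*\pi_{l-1}\|^r$, and (\ref{bern}) follows.

{\bf Step 3.} Write $\rho=\rho(x,y)$, $e=y-x$ and $z=x+se$, where $0\le s<1$. Then $|e_i|\le2\rho\sqrt{x_i}+\rho^2$ and $z_i\ge(1-s)x_i$. By (\ref{bern}), the remainder in the second order Taylor formula for $g$ is at most
$$C\int_0^1(1-s)^2\Bigl(\frac{\rho\sqrt m}{\sqrt{1-s}}+m\rho^2\Bigr)^3ds\le C(m^{3/2}\rho^3+m^3\rho^6).$$
The terms $O(\nu_n^2)$ in the first two moments contribute at most $Cm^2\nu_n^2$ to $V_ng$, again by (\ref{bern}). Using (\ref{six}) we conclude that
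$$\|V_ng\|\le C\bigl((m\nu_n)^{3/2}+(m\nu_n)^3\bigr).$$
Moreover, $V_ng=0$ if $m\le m_0$. Now Theorem C and (\ref{death}) give (\ref{h3}). \hfill$\Box$

\section{Applications}

In Sections 6.1--6.3 we take $\nu_n=1/n$.

\subsection{Operators built on the Bernstein basis}

On a simplex of dimension $d\ge1$ consider
$$L_nf=\sum_{|k|=n}F_{n,k}(f)\,p_{n,k},$$
where $F_{n,k}$ are arbitrary positive functionals with $F_{n,k}(1)=1$. By (\ref{aff}) and (\ref{mult}),
$$\|\mu_{n,x}\wedge\mu_{n,y}\|\ge\|\pi_n(x)\wedge\pi_n(y)\|\ge\tfrac12\bigl(1-\tfrac12\rho(x,y)^2\bigr)^{2n}.$$
For $d=1$, inequality (\ref{sqrt}) shows that $|x-y|\le R\delta_n(x)$ implies $\rho(x,y)^2\le(4R^2+2)/n$. So the overlap property always holds. For these operators, the moment hypotheses of Corollary \ref{C1} or Theorem \ref{T6} alone imply the strong converse inequality. In particular we recover Theorem A for large $n$.

The Bernstein--Durrmeyer type operators $U_n^\varrho$, $\varrho>0$, are of this form on $[0,1]$. Here $F_{n,k}$ is the Beta distribution with parameters $k\varrho$ and $(n-k)\varrho$ for $0<k<n$, and it is evaluation at the endpoint for $k=0,n$. The formulas in \cite[Section 6.2]{AIP} give
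$$M_n^2=\frac{\varrho+1}{n\varrho+1}\,\psi,\qquad M_n^4\le C\Bigl(\frac{\psi^2}{n^2}+\frac\psi{n^3}\Bigr).$$
Hence, for every $\varrho>0$,
$$\|U_n^\varrho f-f\|\sim\omega_\varphi^2(f,n^{-1/2}).$$
The case $\varrho=1$ is due to Parvanov and Popov \cite{PP}. Theorem \ref{T4} applies as well. Indeed, $\tilde\mu_{n,x}$ is a combination, with the Bernstein basis of degree $n-2$ as coefficients, of measures which do not depend on $x$ and have mass $(n-1)\varrho/(n\varrho+1)$. So these measures also overlap.

For operators of Kantorovich type, let $\sigma$ be any probability measure on $S$ and put
$$F_{n,k}(f)=\int_Sf\Bigl(\frac{k+u}{n+1}\Bigr)d\sigma(u).$$
Here $y-x=\bigl((k-nx)+(u-x)\bigr)/(n+1)$. The moments of the multinomial distribution show that the hypotheses of Theorem \ref{T6} hold with $\beta_i=2\int u_i\,d\sigma$. So the error is equivalent to the $K$-functional of $A^\beta$, in every dimension.

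\subsection{The symmetrical Meyer-K\"onig and Zeller operators}

For $0\le x<1$ let
$$Z_nf(x)=\sum_{k\ge0}q_{n,k}(x)f\Bigl(\frac k{n+k}\Bigr),\qquad q_{n,k}(x)=\binom{n+k}kx^k(1-x)^{n+1},$$
and let $Z_nf(1)=f(1)$. The operator $Z_n^\star$ of \cite[Section 6.3]{AIP} is the mean of $Z_n$ and its reflection in the point $\frac12$. It is shown there that $Z_n^\star$ preserves linear functions and that $M_n^2\ge\psi/(2n+2)$.

Put $W=k(1-x)-nx$, so that $k/(n+k)-x=W/(n+k)$. For $n\ge4$,
$$q_{n,k}(x)(n+k)^{-4}\le Cn^{-4}(1-x)^4q_{n-4,k}(x).$$
Under the distribution $(q_{n-4,k}(x))_k$, the variable $W$ has mean $-3x$, variance $(n-3)x$ and fourth cumulant $(n-3)x(1+4x+x^2)$. So the fourth moment of $Z_n$ is at most $C(1-x)^4(x^2n^{-2}+xn^{-3})$. Hence $M_n^4\le C\delta_n^4$ for $Z_n^\star$.

To check the overlap property we may assume $x\le\frac12$, by symmetry. Then
$$\sum_k\sqrt{q_{n,k}(x)q_{n,k}(y)}=\Bigl(1-\frac{(\sqrt x-\sqrt y)^2}{(1-\sqrt{xy})^2}\Bigr)^{(n+1)/2},$$
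and by (\ref{sqrt}) this is bounded below for $|x-y|\le R\delta_n(x)$ and large $n$. From (\ref{aff}) and Corollary \ref{C1} we obtain
$$\|Z_n^\star f-f\|\sim\omega_\varphi^2(f,n^{-1/2}).$$

\subsection{Beta operators}

Let $\mu_{n,x}$ be the Beta distribution with parameters $nx$ and $n(1-x)$ for $0<x<1$, and the unit mass at $x$ for $x=0,1$. Then
$$M_n^2=\frac\psi{n+1},\qquad M_n^4=\frac{3\psi\,((n-6)\psi+2)}{(n+1)(n+2)(n+3)}.$$
So the hypotheses of Corollary \ref{C1} and Theorem \ref{T4} hold. All the measures $\mu^j_{n,0}$ are concentrated at $0$, whereas all the measures $\mu^k_{n,1/n}$ are carried by $(0,1)$. Thus the overlap property fails, and \emph{the inequality $\omega_\varphi^2(f,n^{-1/2})\le C\|L_nf-f\|$ is false for the Beta operators}.

The situation is different in $C_\psi[0,1]$. The measure $\tilde\mu_{n,x}$ is $n/(n+1)$ times the Beta distribution with parameters $a=nx+1$ and $b=n(1-x)+1$. Let $a',b'$ be the parameters corresponding to $y$. Since $(\log\Gamma)''(s)\le2/s$ for $s\ge1$, the quantity $\mathcal A$ for these two distributions is at least
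$$\exp\Bigl(-\frac{(a-a')^2}{4\min\{a,a'\}}-\frac{(b-b')^2}{4\min\{b,b'\}}\Bigr).$$
We have $n^2\delta_n(x)^2\le\min\{a,b\}$, and likewise for $y$. By (\ref{geom}), the expression above is therefore bounded below when $\rho_n(x,y)\le R$. So the strong converse inequality of Theorem \ref{T4} does hold for the Beta operators.

\subsection{Schoenberg operators}

Fix a degree $k\ge2$ and a number $q\in(0,1]$. Let $0=t_0<\dots<t_m=1$ be knots with $qh\le t_{i+1}-t_i\le h$, and put $t_i=0$ for $i<0$ and $t_i=1$ for $i>m$. Let $N_j$ be the normalized B-spline with support $[t_j,t_{j+k+1}]$. The Schoenberg operator
$$\mathcal Sf=\sum_{j=-k}^{m-1}f(\xi_j)N_j,\qquad\xi_j=\frac{t_{j+1}+\dots+t_{j+k}}k,$$
is positive and preserves linear functions. Lower bounds for its error were given in \cite{NK} for equidistant knots, and in \cite{NCF} for arbitrary knots with constants depending on the mesh. We show that, for $h\le h_0(k,q)$,
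\begin{equation}\label{sch}
c\,\omega_2(f,h)\le\|\mathcal Sf-f\|\le C\,\omega_2(f,h),
\end{equation}
where $c$ and $C$ depend only on $k$ and $q$.

It suffices to prove (\ref{sch}) along an arbitrary sequence of meshes with $h\to0$. We apply Theorem \ref{T3} with the constant function $\delta_n=h$; the $K$-functional is then equivalent to $\omega_2(f,h)$. Condition (\ref{lind}) holds because the measure at $x$ is supported within distance $(k+1)h$ of $x$.

By scaling and compactness, $N_j(x)\ge c(k,q)>0$ whenever $x$ lies in the support of $N_j$ at distance at least $qh/(2k)$ from its ends. Let $x\in[t_i,t_{i+1}]$ with $k\le i<m-k$. This bound applies to $N_{i-k}$ and $N_{i-k+1}$ in the left half of the interval, and to $N_{i-1}$ and $N_i$ in the right half. Since $\xi_{j+1}-\xi_j\ge qh/k$, we get (\ref{nondeg}).

For $-k<j<m-1$, the node $\xi_j$ lies in $[t_{j+1},t_{j+k}]$ at distance at least $qh/k$ from its ends. Hence $N_{j\pm1}(\xi_j)\ge c(k,q)$. Also, the measure at any point gives mass at least $1/(k+1)$ to some node. If $|x-y|\le Rh$, the two nodes so obtained from $x$ and $y$ are a bounded number of steps apart. For small $h$ they either coincide or one of them is interior, and we can pass from that one to the other step by step. This proves the overlap property, and hence (\ref{sch}).

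\subsection{Ball means on a manifold}

Let $X$ be as in Theorem \ref{T5}, of dimension $d$. Let $\mathcal M_tf(x)$ be the mean of $f$ over the geodesic ball $B(x,t)$. In normal coordinates the volume has density $1+O(|\xi|^2)$. So the hypotheses of Theorem \ref{T5} hold along any sequence $t\to0$, with $\nu_n=t^2$ and $c_n=1/(2d+4)$.

If $\rho(x,y)\le Rt$, join $x$ to $y$ by a bounded number of points $z_i$ with $\rho(z_i,z_{i+1})\le t/2$. From any point of $B(z_i,t/4)$, the measure representing $\mathcal M_t$ has density at least $ct^{-d}$ on $B(z_{i+1},t/4)$. This gives the overlap property. Therefore, for small $t$,
$$\|\mathcal M_tf-f\|\sim\inf_{g\in C^\infty(X)}\{\|f-g\|+t^2\|\Delta g\|\}$$
on every such manifold. For the Euclidean space and the sphere, see Ditzian and Runovskii \cite{DR}.

\end{document}
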